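\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of existence and uniqueness for the stochastic heat
equation with one-sided Lipschitz drift on an unbounded spatial domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salins proved that the stochastic heat equation on $\R^d$ has a unique mild
solution when the noise coefficient is Lipschitz and the drift is only
continuous and one-sided Lipschitz, with at most exponential-type growth. We
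give a short proof of this theorem. First, a maximum principle for heat
potentials is obtained by stopping a Brownian motion. Second, it is combined
with the factorization formula to give one stability estimate for the
stochastic equation. This estimate yields uniqueness, the moment bound, and
the convergence of the solutions obtained by piecewise linear interpolation
of the drift. The argument also covers a wider range of moments.
\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the equation
\begin{equation}\label{eq:SPDE}
 \frac{\partial u}{\partial t}
 =\frac12\Delta u+f(u)+\sigma(u)\dot W,\quad t>0,\ x\in\R^d,
 \qquad u(0,\cdot)=u_0,
\end{equation}
where $\dot W$ is a spatially homogeneous Gaussian noise, $\sigma$ is
Lipschitz, and the difference quotients of $f$ are bounded above but perhaps
not below. Examples are $f(u)=u-u^3$, $f(u)=-\sinh u$, and
$f(u)=-u^{1/3}$.

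With $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, put
$U_0(t,x)=\int G(t,x-y)u_0(y)dy$ for $t>0$, $U_0(0,\cdot)=u_0$, and
\begin{align*}
 \G g(t,x)&=\int_0^t\int_{\R^d}G(t-s,x-y)g(s,y)\,dyds,\\
 \Z\Phi(t,x)&=\int_0^t\int_{\R^d}G(t-s,x-y)\Phi(s,y)\,W(dyds).
\end{align*}
The last integral is that of Walsh \cite{walsh}. An adapted random field $u$
is a \emph{mild solution} of \eqref{eq:SPDE} if, for each $(t,x)$, almost
surely the integral $\G f(u)(t,x)$ converges absolutely and
\begin{equation}\label{eq:mild}
 u(t,x)=U_0(t,x)+\G f(u)(t,x)+\Z\sigma(u)(t,x).
\end{equation}

Lipschitz drifts were treated by Dalang \cite{dalang}. On bounded domains,
Cerrai \cite{cerrai} reached dissipative, locally Lipschitz drifts by
stopping the solution when its supremum becomes large. On the whole space
this supremum is typically infinite at every positive time. Earlier results
on unbounded domains, for drifts of polynomial growth, include those of
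Iwata \cite{iwata} and of Manthey and Zausinger \cite{mz}.

The theorem that we reprove is due to Salins \cite{salins}. His proof
constructs the map $\mathcal M$ that sends a function $z$ to the solution of
$u=z+\G f(u)$. For bounded $z$, this is done with Yosida approximations and
compactness. The map is shown to be Lipschitz in weighted supremum norms by
means of subdifferentials and a special Gr\"onwall lemma, and it is then
extended by density. A new Kolmogorov theorem controls the stochastic
convolution, and a fixed point is found on successive short time intervals.
The later papers of Salins and Tindel \cite{st} and of Ashkarian and Tindel
\cite{at} build on this construction.

Our proof does not use $\mathcal M$. It rests on one estimate,
Proposition~\ref{prop:stability}, which says that if the drift of a field
$w$ is one-sided Lipschitz wherever $|w|$ exceeds a threshold $h$, then $w$
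is no larger than a constant times $h$ in norm. We apply it with three
thresholds.
\begin{enumerate}
\item The threshold $h=0$ gives uniqueness.
\item The threshold $h=1+|U_0|$ gives the moment bound.
\item A small threshold shows that Lipschitz approximations of $f$ produce a
Cauchy sequence of solutions.
\end{enumerate}
In the third application we regard the interpolation error as an error in
the \emph{argument} of a monotone function, and not in its value. It can
then be put into the threshold. This is why no moments of $f(u)$ are needed,
which is important because the assumptions do not provide any. The estimate
also requires no continuity of $u_0$ and no growth bound on a competing
solution.

Several ingredients are borrowed. The norm, with a supremum over the centers
of the weight outside the expectation, comes from \cite{salins}. So does the
observation that the drift has a favorable sign wherever its integral
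dominates the other terms. Lemma~\ref{lem:conv} is an application of the
factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{dkz}; see
\cite{bp,sss} for homogeneous noise and \cite[Lemma 4.1]{sz} for a similar
weighted bound on the line. The proof of Lemma~\ref{lem:max} adapts the
classical stopping argument for the domination principle of potential theory
\cite{bg}. Reading a semilinear equation along Brownian paths is also
standard in the theory of backward equations; see, for instance,
\cite{klimsiak}. Our contribution is Proposition~\ref{prop:stability} and
the derivation of the whole theorem from it.

Section~\ref{S:assum} states the theorem and Section~\ref{S:spaces}
introduces the norms. Section~\ref{S:conv} treats the stochastic
convolution. Section~\ref{S:max} contains the maximum principle and the
stability estimate, and Section~\ref{S:proof} proves the theorem.

\section{Assumptions and main result}\label{S:assum}

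We work on a complete filtered probability space
$(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$ whose null sets belong to
$\mathcal F_0$. Random fields are jointly measurable, so their suprema are
random variables by the measurable projection theorem. Adapted fields are
understood to be predictable, as the Walsh integral requires.

\begin{assumption}\label{as:noise}
$\dot W$ is a centered Gaussian $\mathcal F_t$-noise with formal covariance
$\delta(t-s)\Lambda(x-y)$. Here $\Lambda$ is a positive and positive
definite measure, and for some $\eta\in(0,1)$ its Fourier transform $\mu$
satisfies
\begin{equation}\label{eq:dalang}
 \int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^{2(1-\eta)}}<\infty.
\end{equation}
\end{assumption}

\begin{assumption}\label{as:sigma}
$\sigma:\R\to\R$ has a finite Lipschitz constant $\Lip(\sigma)$.
\end{assumption}

\begin{assumption}\label{as:f}
$f:\R\to\R$ is continuous, and for some $\kappa\in\R$, $K>0$ and $\nu\ge0$,
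\begin{equation}\label{eq:f}
 f(b)-f(a)\le\kappa(b-a)\quad(a<b),\qquad
 |f(a)|\le Ke^{K|a|^\nu}\quad(a\in\R).
\end{equation}
\end{assumption}

Increasing $\kappa$ if necessary, we take $\kappa\ge0$. We call a pair
$(p,\theta)$ of positive numbers \emph{admissible} if
\begin{equation}\label{eq:adm}
 p\theta>d\qquad\text{and}\qquad p\eta>d+2.
\end{equation}

\begin{assumption}\label{as:init}
The field $u_0$ is $\mathcal F_0$-measurable. For some admissible pair
$(p,\theta)$ with $\theta\nu<2$,
\[
 \sup_{x_0\in\R^d}\E\left(\sup_{x\in\R^d}
 \frac{|u_0(x)|}{1+|x-x_0|^\theta}\right)^p<\infty.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
If Assumptions \ref{as:noise}--\ref{as:init} hold, then \eqref{eq:SPDE} has
a mild solution $u$. For every pair $(p,\theta)$ as in
Assumption~\ref{as:init} and every $T>0$,
\begin{equation}\label{eq:bound}
 \sup_{x_0\in\R^d}\E\left(\sup_{t\in[0,T]}\sup_{x\in\R^d}
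 \frac{|u(t,x)|}{1+|x-x_0|^\theta}\right)^p<\infty.
\end{equation}
Any mild solution $\tilde u$ such that
\begin{equation}\label{eq:class}
 \sup_{t\in[0,T]}\sup_{x\in\R^d}\E|\sigma(\tilde u(t,x))|^p<\infty
\end{equation}
is a modification of $u$ on $[0,T]\times\R^d$.
\end{theorem}

In \cite[Theorem 2.6]{salins} the exponents satisfy
$p\theta>(1+\theta)(d+1)$ and $p\eta>2(d+1)$. These inequalities imply
\eqref{eq:adm}, so Theorem~\ref{thm:main} contains that result. When
$\sigma$ is bounded, \eqref{eq:class} is automatic and uniqueness holds
among all mild solutions.

\section{Function spaces}\label{S:spaces}

Fix $T>0$ and an admissible pair $(p,\theta)$, and note that $p>2$. The
letter $C$ denotes constants that may depend on $T$, on the exponents and on
the data of the equation, but never on $t\le T$ or on the center $x_0$.

We use the weight $\rho(x)=(1+|x|)^\theta$. It is comparable to
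$1+|x|^\theta$ and satisfies
\begin{equation}\label{eq:submult}
 \rho(x+y)\le\rho(x)\rho(y).
\end{equation}
For a random field $X$ and $t\le T$, define
\[
 |X|_{t,x_0}=\sup_{s\le t}\sup_{x\in\R^d}\frac{|X(s,x)|}{\rho(x-x_0)},
 \qquad
 \|X\|_t=\sup_{x_0\in\R^d}\big(\E|X|_{t,x_0}^p\big)^{1/p},
\]
and
\[
 [X]_t=\sup_{s\le t}\sup_{x\in\R^d}\big(\E|X(s,x)|^p\big)^{1/p}.
\]
Choosing $x_0=x$ shows that $[X]_t\le\|X\|_t$. We write $\|X\|_{t,p,\theta}$
when the exponents need to be displayed. The adapted fields with
$\|X\|_T<\infty$, identified when indistinguishable, form a Banach space
$\X_{p,\theta}$. The bound \eqref{eq:bound} says that $\|u\|_T<\infty$.

By \eqref{eq:submult}, $\int G(t,x-y)\rho(y-x_0)dy\le C\rho(x-x_0)$.
Therefore Assumption~\ref{as:init} and Minkowski's inequality give
\begin{equation}\label{eq:easy}
 \|U_0\|_T<\infty,\qquad \|\G g\|_t\le C\int_0^t\|g\|_s\,ds .
\end{equation}
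At points where $\G|g|=\infty$ we set $\G g=0$.

\section{The stochastic convolution}\label{S:conv}

We recall two standard properties of the Walsh integral. Let $\Phi$ be
adapted with $[\Phi]_t<\infty$. Let $\psi\ge0$ be a deterministic kernel
with each $\psi(s,\cdot)$ a Schwartz function, and put
$Q(\psi)=\int_0^t\int|\mathscr F\psi(s,\cdot)(\xi)|^2\mu(d\xi)ds$, where
$\mathscr F$ is the Fourier transform. The Burkholder and Minkowski
inequalities give (see \cite{dalang})
\begin{equation}\label{eq:BDG}
 \Big(\E\Big|\int_0^t\int_{\R^d}\psi\,\Phi\,dW\Big|^p\Big)^{1/p}
 \le C\,Q(\psi)^{1/2}\,[\Phi]_t .
\end{equation}
If $\psi$ depends measurably on a parameter and $Q(\psi)$ is bounded, then
these integrals have a jointly measurable version, and stochastic
integration commutes with integration of the parameter against a finite
measure. This is the stochastic Fubini theorem \cite[Theorem 2.6]{walsh}.

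\begin{lemma}\label{lem:conv}
If $\Phi$ is adapted and $[\Phi]_T<\infty$, then $\Z\Phi$ has a continuous
version, which we always use, and
\[
 \|\Z\Phi\|_t^p\le C\int_0^t[\Phi]_s^p\,ds,\qquad t\le T.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\eta/2$, $k(r,y)=r^{\alpha-1}G(r,y)$, and
\[
 Y(s,y)=\int_0^s\int_{\R^d}(s-r)^{-\alpha}G(s-r,y-y')\Phi(r,y')\,W(dy'dr).
\]
For the kernel in this integral, $Q$ is at most
\[
 \int_{\R^d}\int_0^T r^{-\eta}e^{-r|\xi|^2}dr\,\mu(d\xi)
 \le e^T\Gamma(1-\eta)\int_{\R^d}(1+|\xi|^2)^{\eta-1}\mu(d\xi),
\]
which is finite by \eqref{eq:dalang}. Hence $[Y]_s\le C[\Phi]_s$ by
\eqref{eq:BDG}. The stochastic Fubini theorem, the semigroup property of
$G$, and the identity
$\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin(\pi\alpha)$ show that
\begin{equation}\label{eq:factor}
 \Z\Phi(t,x)=\frac{\sin(\pi\alpha)}{\pi}
 \int_0^t\int_{\R^d}k(t-s,x-y)Y(s,y)\,dyds
\end{equation}
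almost surely for each $(t,x)$. We take the right side as our version. With
$p'=p/(p-1)$, H\"older's inequality and \eqref{eq:submult} give
\begin{equation}\label{eq:holder}
 |\Z\Phi|_{t,x_0}^p\le\|k\rho\|_{L^{p'}((0,T)\times\R^d)}^p
 \int_0^t\int_{\R^d}\frac{|Y(s,y)|^p}{\rho(y-x_0)^p}\,dyds .
\end{equation}
The substitution $y\mapsto\sqrt r\,y$ yields
\[
 \|k\rho\|_{L^{p'}}^{p'}\le C\int_0^T r^{p'(\alpha-1-\frac d{2p})}\,dr,
\]
and this is finite because $p\eta>d+2$. Also $\int\rho^{-p}<\infty$, because
$p\theta>d$. Taking expectations in \eqref{eq:holder} proves the estimate.

Finally, approximate $k\rho$ in $L^{p'}$ by continuous functions with
compact support in $(0,T)\times\R^d$. The same H\"older bound shows that
\eqref{eq:factor} is almost surely a locally uniform limit of continuous
functions.
\end{proof}

\section{The maximum principle and the stability estimate}\label{S:max}

The next lemma is deterministic. It assumes no regularity and no growth
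bound for $g$ or $\G g$.

\begin{lemma}\label{lem:max}
Let $L,M\ge0$, $t_0\le T$ and $x_0\in\R^d$. Let
$g:[0,t_0]\times\R^d\to\R$ be a Borel function and let $v=\G g$. Suppose
that
\begin{equation}\label{eq:sign}
 gv\le Lv^2\quad\text{almost everywhere on }
 \{(t,x):|v(t,x)|>M\rho(x-x_0)\}.
\end{equation}
Then $|v|_{t_0,x_0}\le CM$, where $C$ depends only on $L,T,\theta$ and $d$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $\G|g|(t,x)<\infty$; at all other points $v=0$. Since $-g$
also satisfies \eqref{eq:sign}, it suffices to bound $v(t,x)$ from above.

Let $B$ be a standard Brownian motion in $\R^d$ on an auxiliary probability
space, with expectation $\mathbf E$ and augmented filtration $\mathcal B_s$.
Put $g_s=g(t-s,x+B_s)$, so that
$\mathbf E\int_0^t|g_s|ds=\G|g|(t,x)<\infty$. For $s\in[0,t]$ define
\[
 N_s=\mathbf E\Big[\int_0^tg_r\,dr\,\Big|\,\mathcal B_s\Big],\qquad
 V_s=N_s-\int_0^sg_r\,dr .
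\]
As a martingale in a Brownian filtration, $N$ can be chosen continuous. By
the Markov property, $V_s=v(t-s,x+B_s)$ almost surely for each $s$. In
particular $V_0=v(t,x)$ and $V_t=0$, so
\[
 \tau=\inf\{s\ge0:\ V_s\le M\rho(x+B_s-x_0)\}
\]
is a stopping time with $\tau\le t$. Because $B_s$ has a density for $s>0$,
\eqref{eq:sign} and Fubini's theorem imply that, almost surely,
$g_s\le LV_s$ for almost every $s<\tau$.

Integration by parts gives
\[
 e^{Ls}V_s+\int_0^se^{Lr}(g_r-LV_r)\,dr
 =e^{Ls}N_s-L\int_0^se^{Lr}N_r\,dr ,
\]
and the right side is a continuous martingale. Optional stopping at $\tau$
and \eqref{eq:submult} yield
\[
 v(t,x)\le\mathbf E\big[e^{L\tau}V_\tau\big]
 \le e^{LT}M\rho(x-x_0)\,\mathbf E\sup_{s\le T}\rho(B_s).
\]
The last expectation is finite.
\end{proof}

\begin{proposition}[Stability estimate]\label{prop:stability}
Let $z,g,h$ be random fields with $|z|\le h$ and $\|h\|_T<\infty$, and let
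$\Phi$ be adapted with $[\Phi]_T<\infty$. Put
\[
 w=z+\G g+\Z\Phi .
\]
Suppose that there is a constant $L\ge0$ such that, for each $(t,x)$, almost
surely
\begin{equation}\label{eq:hyp}
 |\Phi|\le L(|w|+h),\qquad\text{and}\qquad gw\le Lw^2\ \text{ if }|w|>h.
\end{equation}
Then $\|w\|_T\le C\|h\|_T$, where $C$ depends only on $L,T,p,\theta,d$ and
the noise.
\end{proposition}

\begin{proof}
Fix $t\le T$ and $x_0\in\R^d$. Put $v=\G g$ and
$M=2(|h|_{t,x_0}+|\Z\Phi|_{t,x_0})$. For almost every $\omega$, the number
$M$ is finite and, by Fubini's theorem, \eqref{eq:hyp} holds almost
everywhere in space and time. Fix such an $\omega$.

At any point $(s,x)$ with $s\le t$ and $|v(s,x)|>M\rho(x-x_0)$, we have
\[
 |w-v|\le h+|\Z\Phi|<\tfrac12|v|.
\]
There $w$ has the sign of $v$ and $h<|w|<2|v|$. So $gv\le Lwv\le2Lv^2$ at
almost every such point. Lemma~\ref{lem:max} gives $|v|_{t,x_0}\le CM$, and
hence $|w|_{t,x_0}\le CM$.

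Now take $p$th moments and the supremum over $x_0$. By
Lemma~\ref{lem:conv},
\[
 \|w\|_t^p\le C\|h\|_T^p+C\int_0^t[\Phi]_s^p\,ds .
\]
In particular $\|w\|_T<\infty$. Since $[\Phi]_s\le L(\|w\|_s+\|h\|_T)$,
Gr\"onwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

Fix $T>0$ and a pair $(p,\theta)$ as in Assumption~\ref{as:init}. In every
use of Proposition~\ref{prop:stability} we take
$L=\kappa+|f(0)|+\Lip(\sigma)+|\sigma(0)|$.

\medskip\noindent\textbf{Step 1: Uniqueness.}
Let $u$ and $\tilde u$ be mild solutions that satisfy \eqref{eq:class}. Take
\[
 z=h=0,\qquad g=f(u)-f(\tilde u),\qquad \Phi=\sigma(u)-\sigma(\tilde u).
\]
Then $w$ is a modification of $u-\tilde u$, so \eqref{eq:hyp} follows from
Assumptions \ref{as:sigma} and \ref{as:f}. Proposition~\ref{prop:stability}
gives $w=0$.

\medskip\noindent\textbf{Step 2: Approximation.}
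Choose $\gamma\in(1,2]$ so close to $1$ that
$(q,\vartheta)=(p/\gamma,\gamma\theta)$ is admissible and $\vartheta\nu<2$.

The function $\phi(a)=f(a)-\kappa a$ is continuous and non-increasing. Let
$\phi_n$ agree with $\phi$ at the points $j/n$, $|j|\le n^2$, be affine
between consecutive points, and be constant on $(-\infty,-n]$ and on
$[n,\infty)$. Then $\phi_n$ is Lipschitz and non-increasing, and
$\phi_n(0)=f(0)$. By the intermediate value theorem we can write
\[
 \phi_n(a)=\phi(J_n(a)),
\]
where $J_n(a)$ lies in the same grid interval as $a$ if $|a|\le n$, and
$J_n(a)=\pm n$ if $\pm a>n$. Thus $|J_n(a)|\le|a|+1$ and
\begin{equation}\label{eq:J}
 |J_n(a)-a|\le\frac1n+|a|\mathbf 1_{\{|a|>n\}}
 \le n^{1-\gamma}(1+|a|^\gamma).
\end{equation}

Put $f_n(a)=\phi_n(a)+\kappa a$. By \eqref{eq:easy} and
Lemma~\ref{lem:conv}, the map $\Psi(X)=U_0+\G f_n(X)+\Z\sigma(X)$ sends
$\X_{p,\theta}$ into itself and satisfies
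\[
 \|\Psi(X)-\Psi(X')\|_t^p\le C_n\int_0^t\|X-X'\|_s^p\,ds .
\]
Some iterate of $\Psi$ is therefore a strict contraction, and there is
$u_n\in\X_{p,\theta}$ with
\begin{equation}\label{eq:un}
 u_n=U_0+\G f_n(u_n)+\Z\sigma(u_n).
\end{equation}

\medskip\noindent\textbf{Step 3: The moment bound.}
Take $z=U_0$, $g=f_n(u_n)$, $\Phi=\sigma(u_n)$ and $h=1+|U_0|$, so that
$w=u_n$. For $|a|>1$ we have
$af_n(a)\le\kappa a^2+|f(0)||a|\le La^2$. Hence \eqref{eq:hyp} holds, and
Proposition~\ref{prop:stability} gives
\begin{equation}\label{eq:apriori}
 \sup_n\|u_n\|_{T,p,\theta}\le C(1+\|U_0\|_{T,p,\theta})<\infty.
\end{equation}

\medskip\noindent\textbf{Step 4: The Cauchy property.}
Take $z=0$, $g=f_n(u_n)-f_m(u_m)$ and $\Phi=\sigma(u_n)-\sigma(u_m)$, so
that $w=u_n-u_m$, and let
\[
 h=n^{1-\gamma}(1+|u_n|^\gamma)+m^{1-\gamma}(1+|u_m|^\gamma).
\]
If $|w|>h$, then by \eqref{eq:J} the difference $J_n(u_n)-J_m(u_m)$ has the
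sign of $w$. Since $\phi$ is non-increasing,
\[
 gw=\big(\phi(J_n(u_n))-\phi(J_m(u_m))\big)w+\kappa w^2\le\kappa w^2 .
\]
So \eqref{eq:hyp} holds. We apply Proposition~\ref{prop:stability} with the
exponents $(q,\vartheta)$. Since
$\big\||u_n|^\gamma\big\|_{T,q,\vartheta}=\|u_n\|_{T,p,\theta}^\gamma$, the
bound \eqref{eq:apriori} yields
\[
 \|u_n-u_m\|_{T,q,\vartheta}\le C\|h\|_{T,q,\vartheta}
 \le C(n^{1-\gamma}+m^{1-\gamma}),
\]
with $C$ independent of $n$ and $m$. Hence $u_n$ converges to some $u$ in
$\X_{q,\vartheta}$.

\medskip\noindent\textbf{Step 5: Passage to the limit.}
By Lemma~\ref{lem:conv}, $\Z\sigma(u_n)\to\Z\sigma(u)$ in
$\X_{q,\vartheta}$. Pass to a subsequence along which, almost surely, both
$u_n-u$ and $\Z\sigma(u_n)-\Z\sigma(u)$ tend to zero uniformly on
$[0,T]\times\R^d$ after division by $(1+|x|)^\vartheta$. Fatou's lemma and
\eqref{eq:apriori} give $\|u\|_{T,p,\theta}<\infty$. This is
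\eqref{eq:bound}, and it implies that $u$ satisfies \eqref{eq:class}.

By \eqref{eq:J} and the continuity of $\phi$, almost surely
$f_n(u_n)\to f(u)$ at every point. Moreover,
$\sup_n|u_n(s,y)|\le M(1+|y|)^\vartheta$ for some finite random variable
$M$. Fix $\beta\in(\vartheta\nu,2)$. The growth condition in \eqref{eq:f}
and the bound $|J_n(a)|\le|a|+1$ give a finite random variable $M'$ such
that
\[
 \sup_n|f_n(u_n(s,y))|\le M'e^{M'|y|^\beta},\qquad s\le T,\ y\in\R^d.
\]
Because $\beta<2$, the right side is integrable against
$G(t-s,x-y)\,dyds$ on $(0,t)\times\R^d$. By dominated convergence,
$\G f(u)$ converges absolutely and $\G f_n(u_n)\to\G f(u)$ at every point.
Letting $n\to\infty$ in \eqref{eq:un} shows that, almost surely,
\eqref{eq:mild} holds at all points of $[0,T]\times\R^d$.

Finally, consider two solutions constructed in this way, for different $T$
or for different pairs $(p,\theta)$. Apply Step 1 on their common time
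interval, using the pair with the smaller $p$. Both satisfy \eqref{eq:mild}
at all points simultaneously, so they are indistinguishable there. They
therefore define one mild solution on $[0,\infty)\times\R^d$, which
satisfies \eqref{eq:bound} for every $T$ and every pair as in
Assumption~\ref{as:init}. \qed

\begin{thebibliography}{99}

\bibitem{at} E. Ashkarian and S. Tindel, \emph{Invariant measures for
stochastic heat equations with dissipative drift in the whole space},
arXiv:2611.32422 (2026).

\bibitem{bg} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and
Potential Theory}, Academic Press, 1968.

\bibitem{bp} Z. Brze\'zniak and S. Peszat, \emph{Space-time continuous
solutions to SPDE's driven by a homogeneous Wiener process}, Studia Math.
137 (1999), 261--299.

\bibitem{cerrai} S. Cerrai, \emph{Stochastic reaction-diffusion systems with
multiplicative noise and non-Lipschitz reaction term}, Probab. Theory
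Related Fields 125 (2003), 271--304.

\bibitem{dalang} R. C. Dalang, \emph{Extending the martingale measure
stochastic integral with applications to spatially homogeneous s.p.d.e.'s},
Electron. J. Probab. 4 (1999), no. 6.

\bibitem{dkz} G. Da Prato, S. Kwapie\'n and J. Zabczyk, \emph{Regularity of
solutions of linear stochastic equations in Hilbert spaces}, Stochastics 23
(1987), 1--23.

\bibitem{iwata} K. Iwata, \emph{An infinite dimensional stochastic
differential equation with state space $C(\R)$}, Probab. Theory Related
Fields 74 (1987), 141--159.

\bibitem{klimsiak} T. Klimsiak, \emph{Strong solutions of semilinear
parabolic equations with measure data and generalized backward stochastic
differential equations}, arXiv:1005.1793 (2010).

\bibitem{mz} R. Manthey and T. Zausinger, \emph{Stochastic evolution
equations in $L^{2\nu}_\rho$}, Stochastics Stochastics Rep. 66 (1999),
37--85.

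\bibitem{salins} M. Salins, \emph{Existence and uniqueness for the mild
solution of the stochastic heat equation with non-Lipschitz drift on an
unbounded spatial domain}, Stoch. Partial Differ. Equ. Anal. Comput. 9
(2021), 714--745; arXiv:2002.02016.

\bibitem{st} M. Salins and S. Tindel, \emph{Regularity of the law of
solutions to the stochastic heat equation with non-Lipschitz reaction term},
Stochastic Process. Appl. 168 (2024), 104263.

\bibitem{sss} M. Sanz-Sol\'e and M. Sarr\`a, \emph{H\"older continuity for
the stochastic heat equation with spatially correlated noise}, Seminar on
Stochastic Analysis, Random Fields and Applications III, Progr. Probab. 52,
Birkh\"auser, 2002, 259--268.

\bibitem{sz} S. Shang and T. Zhang, \emph{Global well-posedness to
stochastic reaction-diffusion equations on the real line $\R$ with
superlinear drifts driven by multiplicative space-time white noise},
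arXiv:2106.02879 (2021).

\bibitem{walsh} J. B. Walsh, \emph{An introduction to stochastic partial
differential equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour
XIV, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}
\end{document}
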